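\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\V{{\bf V}}
\def\A{{\cal A}}
\def\K{{\cal K}}
\def\cH{{\cal H}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\gt{\mathfrak{t}}
\def\gl{\mathfrak{l}}
\def\pt{{\rm pt}}
\def\eps{\varepsilon}

\begin{document}

\title{Poincar\'e duality and intersection $K$-theory\\
for orbit spaces of proper Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an integral Poincar\'e duality theorem for the quotient of a manifold by an effective, proper, cocompact Lie group action, with stabilizers of any dimension. The dual algebras are ideals of crossed products, defined by complementary bounds on the weights of representations of the stabilizers. Their $K$-theory is finitely generated, and the bounds behave like perversities in intersection homology. As consequences, we describe the $K$-homology of an orbit space with connected stabilizers by symbols, extend the transverse Dirac class across the singular strata, and construct self-dual noncommutative models of all torus quotients of closed spin manifolds.
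\end{abstract}

\section{Introduction}

For a closed manifold $X$, the $K$-theoretic content of the index theorem is Poincar\'e duality: passing from symbols to operators identifies the $K$-theory of $TX$ with the $K$-homology of $X$. Kasparov extended this to manifolds with a proper action of a Lie group $G$ (\cite{Ka88}, section 4; \cite{Ka24}, theorem 6.1). When the stabilizers are finite, duality descends to the quotient, once $X/G$ is replaced by the crossed product $C^*(G,C_0(X))$; see \cite{EEK} for discrete groups.

This breaks down when a stabilizer has positive dimension. The crossed product has $K$-theory of infinite rank already for a circle acting on a point, and the Dirac operator of the orbifold part of $X/G$ need not extend to a $K$-homology class of it. The theory of transversally elliptic operators \cite{At74,Ka16,Ka24} works with the whole crossed product. It therefore gives the quotient neither a fundamental class nor a duality between finitely generated groups. We obtain both by passing to suitable ideals.

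Let $G$ act properly, effectively and cocompactly on a connected manifold $X$. For $\xi$ in the Lie algebra of the stabilizer of $x$, let $w(x,\xi)$ be the sum of the positive weights of $\xi$ on $T_xX\otimes\C$. An irreducible representation of a crossed product is given by an orbit and an irreducible representation of its stabilizer. Keeping only the representations whose weights are $\le tw$, or $<tw$, we get ideals $\bar I_{tw}$ and $I_{tw}$. Our main result, theorem \ref{main}, is that \emph{for $0\le t<1$ the ideals
$$\bar I_{tw}(X)\subset C^*(G,C_0(X))\quad\mbox{and}\quad I_{(1-t)w}(TX\times\g)\subset C^*(G,C_0(TX\times\g))$$
have finitely generated $K$-theory and are Poincar\'e dual in $KK$-theory.} Over the points with finite stabilizers nothing is discarded, and there the fundamental class computes the orbifold index.

If the stabilizers are connected, the case $t=0$ describes the $K$-homology of the singular space $X/G$ by symbols:
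$$K_*(X/G)\simeq K_*(I_w(TX\times\g)).$$
With a spin$^c$ structure and finite generic stabilizers, both ideals can be taken inside $C^*(G,C_0(X))$, and they are paired by a transverse Dirac class (theorem \ref{spin}). As in intersection homology \cite{GM}, there is a lower and an upper middle bound. When the two ideals agree, the quotient has a self-dual noncommutative model. For torus actions on spin manifolds this can always be arranged (corollary \ref{self}).

These results follow from a duality theorem for \emph{arbitrary} continuous bounds $h$ (theorem \ref{general}). To formulate it, we impose the bound as a boundary condition on the unit spheres of the isotropy Lie algebras. The resulting algebras $A_h$ are nontrivial even for negative $h$, and they have a Thom isomorphism which shifts $h$. For convex bounds they are $KK$-equivalent to the ideals.

The idea of bounding weights comes from the `windows' of geometric invariant theory \cite{HL}. The closest earlier results are the noncommutative resolutions of \v Spenko and Van den Bergh \cite{SV17,SV21}, and the decompositions of Bu, P\u adurariu and Toda \cite{BPT}. Those concern coherent sheaves on complex algebraic stacks; see also \cite{Pa} for algebraic approaches to intersection $K$-theory. Here the actions are only smooth and the proofs are topological. For tori, zonotopes entered transverse index theory in \cite{DPV}. A different noncommutative dual of a stratified space, built from the stratification, is constructed in \cite{DL}. Our weight estimates are of the kind used by Atiyah and Hirzebruch \cite{AH}, and the filtration in section 4 is modelled on Higson's filtration by minimal $K$-types \cite{Hi}.

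The fundamental class is constructed by the embedding method of Atiyah and Singer. We do not construct an operator representing it near the singular strata, and we do not claim a comparison theorem with intersection homology.

\bigskip
\noindent{\bf\large Brief contents:}
\medskip

\noindent-- The algebras $A_h$ and their Thom isomorphism: sections 2--3.

\noindent-- Comparison with ideals of the crossed product: section 4.

\noindent-- The fundamental class: section 5.

\noindent-- Alexander and Poincar\'e duality: sections 6--7.

\noindent-- Examples: section 8.

\noindent-- A comment on \cite{Ka24}: Appendix.

\bigskip
\noindent{\bf\large Notational references:}
\medskip

We write $KK$-products as compositions, and $\sim$ for $KK$-equivalence. The following standard facts will be used.

\smallskip
\noindent-- For a proper $G$-space $Y$, the algebra $C^*(G,C_0(Y))$ consists of the equivariant continuous maps $Y\to\K(L^2(G))$ vanishing at infinity of $Y/G$ (\cite{Ka24}, 4.5).

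\noindent-- If $H$ is compact and a Euclidean $H$-module $E$ has an equivariant spinor module, then the Thom class freely generates $K^*_H(E)$ over $R(H)$ (\cite{Ka80}, section 5).

\noindent-- Separable type I algebras satisfy the universal coefficient theorem. A $KK$-element between them which is bijective on $K$-theory is invertible \cite{RS}. All our algebras are of this kind.

\noindent-- For compact $G$, a compact $G$-manifold embeds in a representation, and each closed subgroup is the stabilizer of a vector in a representation \cite{Br}.

\noindent-- A cocompact proper $G$-manifold, possibly with boundary, has a finite equivariant triangulation \cite{Il}.

\section{$C^*$-algebras associated with a perversity}

\subsection{Definitions}

Groups and manifolds are second countable. A \emph{space} is an invariant locally closed subset $Y$ of a smooth proper $G$-manifold. The stabilizer of $y$ is $G_y$, with Lie algebra $\g_y$. Fix an invariant Euclidean metric on the bundle $Y\times\g$ (\cite{Ka24}, 5.1), and put
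$$BY=\{(y,\xi):\xi\in\g_y,\ |\xi|\le1\},\qquad \Sigma Y=\{(y,\xi)\in BY:|\xi|=1\}.$$
Changing the metric only rescales $\xi$.

\begin{defi}
A perversity on $Y$ is a continuous invariant function $h(y,\xi)$, $\xi\in\g_y$, positively homogeneous of degree $1$ in $\xi$. Inequalities between perversities refer to $\xi\ne0$, and $h+\eps$ means $h+\eps|\xi|$. Pullbacks of $h$ are also denoted by $h$.
\end{defi}

Let a compact group $H$ act unitarily on $E$, and let $\xi\in\h$. The \emph{$\xi$-weights} of $E$ are the eigenvalues of $-i\frac{d}{dt}\exp(t\xi)|_{t=0}$. For finite-dimensional $E$, let $m_E(\xi)$ be the largest $\xi$-weight. Then $w_E=m_{\Lambda^*E}$ is the sum of the positive ones. For a real module $E$, put $z_E=\frac12w_{E\otimes\C}$. This is a multiple of the trace norm of $\xi$ on $E$, so it is a seminorm on $\h$, and a norm if $\h$ acts faithfully. Applied to equivariant vector bundles, $m_E$, $w_E$ and $z_E$ are perversities.

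Let $\cH$ be an equivariant Hilbert bundle on $Y$ such that each $\cH_y$ contains all irreducible representations of $G_y$. We only use bundles obtained from $Y\times L^2(G)$ and finite-dimensional bundles by sums, tensor products, conjugation and changes of group. Let $\A(Y)$ be the algebra of invariant continuous sections of $\K(\cH)$ vanishing at infinity of $Y/G$. For $\cH=Y\times L^2(G)$ it is the crossed product.

If $a\in\A(BY)$, then $a(y,\xi)$ commutes with $\exp(t\xi)$, because this subgroup fixes $(y,\xi)$. So the following conditions define closed ideals.

\begin{defi}
$1^{\rm o}$ The ideal $A_h(Y)\subset\A(BY)$ consists of those $a$ for which, at each $(y,\xi)\in\Sigma Y$, the operator $a(y,\xi)$ vanishes on all vectors of $\xi$-weight $\ge h(y,\xi)$. We put $Q_h(Y)=\A(BY)/A_h(Y)$.

$2^{\rm o}$ The ideal $I_h(Y)\subset\A(Y)$ consists of those $a$ for which each $a(y)$ is supported on the isotypical components of the $\sigma\in\widehat{G_y}$ with $m_\sigma<h(y,\cdot)$. Using $\le$ instead of $<$ we get $\bar I_h(Y)$.
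\end{defi}

Pullback along $BY\to Y$ embeds $I_h(Y)$ in $A_h(Y)$. If all stabilizers are finite, both algebras equal $\A(Y)$.

\begin{lem}\label{fib}
Every stabilizer-invariant compact operator which satisfies the defining condition of $A_h(Y)$, or of $I_h(Y)$, at one point is the value of an element of that algebra.
\end{lem}

\Pf The values form a $C^*$-algebra, so we may assume that the operator is supported on a finite-dimensional module over the stabilizer $H$ of the point. Trivialize $\cH$ equivariantly over a slice. The stabilizers in the slice lie in $H$, and strict inequalities for the weights of this module persist near the point. Extend the operator as a constant, multiply by a cut-off function, and extend by equivariance.\cqfd

\begin{prop}\label{basic}
$1^{\rm o}$ Up to Morita equivalence, $A_h$ and $I_h$ do not depend on $\cH$.

$2^{\rm o}$ For closed invariant $Y'\subset Y$, the sequence $0\to A_h(Y-Y')\to A_h(Y)\to A_h(Y')\to0$ is exact, and similarly for $I_h$. The union of the ideals $A_{h-\eps}(Y)$, $\eps>0$, is dense in $A_h(Y)$.

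$3^{\rm o}$ If $H\subset G$ is compact, then $A_h^G(G\times_HY)\sim A_h^H(Y)$. If a closed normal subgroup $G'$ acts freely on the ambient manifold, then $A^G_h(Y)\sim A_h^{G/G'}(Y/G')$.

$4^{\rm o}$ For an equivariant map $Y'\to Y$, the pointwise tensor product is a homomorphism $A_h(Y)\otimes A_k(Y')\to A_{h+k}(Y')$. The last algebra is formed with the tensor product of the two Hilbert bundles.
\end{prop}

\Pf The algebra for $\cH$ is a corner in the algebra for $\cH\oplus\cH'$. It is full in each fiber by lemma \ref{fib}, hence full. This gives $1^{\rm o}$. The same lemma and partitions of unity give $2^{\rm o}$. In $3^{\rm o}$ the orbits and stabilizers correspond, and the algebras coincide for corresponding Hilbert bundles. Finally, $4^{\rm o}$ holds because weights add in tensor products.\cqfd

We also have $A_h(Y\times[0,1])=A_h(Y)\otimes C[0,1]$ when $h$ is pulled back from $Y$. So the usual homotopy arguments apply to pulled-back perversities.

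\subsection{Two lemmas}

\begin{lem}\label{cut}
Let $E^*,F^*$ be contravariant functors on the closed subsets of a compact set in $\R^m$. Suppose that they vanish on $\emptyset$, have Mayer--Vietoris sequences, and take decreasing intersections to direct limits. Let $\delta:E^*\to F^*$ be a natural transformation commuting up to sign with the boundary maps. If $\delta$ is bijective on points, it is bijective on all closed subsets.
\end{lem}

\Pf We use induction on the dimension of the affine span of a closed set $C$. Cut $C$ by a hyperplane of its span into $C_1$ and $C_2$, so that $\delta$ is bijective on $C_1\cap C_2$. A diagram chase shows that $f\in F^*(C)$ lies in the image of $\delta$ if both its restrictions do. If $f$ is not in the image, repeated cutting gives sets shrinking to a point, on none of which $f$ is in the image. This contradicts continuity, so $\delta$ is surjective.

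Given surjectivity on the $C_i$, another chase shows that an element of $\ker\delta$ with zero restrictions to $C_1$ and $C_2$ is zero. Repeated cutting now proves injectivity.\cqfd

Compact subsets of $Y/G$ are metrizable and finite-dimensional, so they embed in Euclidean spaces. Passing to relatively compact open sets by the five lemma, and then to their union, we get the \emph{fiberwise criterion}: a $C_0(Y/G)$-linear homomorphism which is bijective on the $K$-theory of every fiber is bijective on $K$-theory. The same holds for any map of $K$-groups defined over all locally closed subsets of $Y/G$ and compatible with their exact sequences.

\begin{lem}\label{pair}
Let $\mu:A\otimes B\to D$ be a homomorphism and $\tau\in K^0(D)$. Suppose that $\mu(I\otimes J)=0$ for ideals $I\subset A$, $J\subset B$. Then the maps
$$K_*(I)\to K^*(B/J),\qquad K_*(A)\to K^*(B),\qquad K_*(A/I)\to K^*(J)$$
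defined by $\tau\mu$ form, up to sign, a morphism of six-term exact sequences.
\end{lem}

\Pf Only the boundary maps need checking. The map $\mu$ factors through $P=(A\otimes B)/(I\otimes J)$. This algebra has the ideal $(I\otimes B/J)\oplus(A/I\otimes J)$, with quotient $A/I\otimes B/J$. The boundary element of this extension is $(\partial_A\otimes1,1\otimes\partial_B)$, and its composition with the inclusion into $P$ is zero. This is the required relation.\cqfd

\section{Thom isomorphism}

Let $E\to Y$ be the restriction of a smooth equivariant Euclidean bundle of even rank. Let $S$ be an equivariant spinor bundle for $E$, that is, a graded bundle of irreducible Clifford modules, with Clifford multiplication $c$. Then $m_S=z_E+\kappa$, where $\kappa$ is linear in $\xi$. For a complex bundle we always take $S=\Lambda^*E$, so that $m_S=w_E$.

Use the graded Hilbert bundle $S\otimes\cH$ over $E$. The formula
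$$f\otimes a\mapsto\big((y,e,\xi)\mapsto f(c(e))\otimes a(y,\xi)\big)$$
defines a graded homomorphism $C_0(\R)\hat\otimes\A(BY)\to\A(BE)$. It sends $C_0(\R)\hat\otimes A_h(Y)$ into $A_{h+m_S}(E)$. Hence the operator $c(e)(1+|e|^2)^{-1/2}$ defines an element
$$\theta_E\in KK(A_h(Y),A_{h+m_S}(E)),$$
and likewise elements for $\A(BY)$ and $Q_h(Y)$. They are compatible with restrictions and exact sequences. As for ordinary Thom classes, $\theta_{E\oplus E'}=\theta_{E'}\theta_E$. The formula also shows that $\theta_E$ may be applied to either factor of a product in \ref{basic}, $4^{\rm o}$, or to the product itself, with the same result.

\begin{theo}\label{thom}
For every perversity $h$, the element $\theta_E$ is a $KK$-equivalence.
\end{theo}

\Pf The pullback $\A(Y)\to\A(BY)$ is a homotopy equivalence, and similarly for $E$. So $\theta_E$ is invertible on $\A(BY)$, by Bott periodicity and the fiberwise criterion over $Y/G$. It remains to treat $Q_h(Y)\to Q_{h+m_S}(E)$, and we do this fiberwise over $\Sigma Y/G$.

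Let $H$ be the stabilizer of $(y,\xi)\in\Sigma Y$, and let $E^\xi\subset E_y$ be the kernel of $\xi$. The element $\xi$ is fixed by $H$ and acts trivially on $E^\xi$. Therefore $R(H)$ and $K_H^*(E^\xi)$ are graded by the $\xi$-weight $r\in\R$. The map on the $K$-theory of the fibers is
\begin{equation}\label{tri}
\bigoplus_{r\ge h}R(H)_r\longrightarrow\bigoplus_{r\ge h+m_S}K_H^*(E^\xi)_r .
\end{equation}
It multiplies by the restriction of the Thom class of $E_y$ and discards the terms of weight $<h+m_S$.

Give $E'=(E^\xi)^\perp$ the $H$-invariant complex structure for which all $\xi$-weights are negative. Then $S_y=S'\hat\otimes\Lambda^*E'$, where $S'$ is a spinor module for $E^\xi$ on which $\xi$ has the single weight $m_S(y,\xi)$. The restricted Thom class is $\beta\cdot\sum(-1)^j[\Lambda^jE']$, where $\beta$ is the Thom class of $S'$.

Multiplication by $\beta$ is an isomorphism between the two sides of (\ref{tri}). The other factor is $1+u$, where $u$ lowers weights by at least a fixed positive amount. On $R(H)$ modulo weights $<h$, multiplication by $u$ is locally nilpotent, so $1+u$ is invertible.\cqfd

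\section{Ideals of the crossed product}

\begin{defi}
A perversity $h$ is admissible if, for each $y$, the function $p=h(y,\cdot)+z_{\g_y}$ on $\g_y$ is convex and $p(\xi)+p(-\xi)>0$ for $\xi\ne0$.
\end{defi}

\begin{prop}\label{point}
Let a compact group $H$ act on a point.

$1^{\rm o}$ If $h$ is admissible, then $I_h(\pt)\to A_h(\pt)$ is a $KK$-equivalence.

$2^{\rm o}$ If $H$ is connected and nonabelian, then $A_0(\pt)\sim0$.
\end{prop}

\Pf Choose a maximal torus $T$ and a closed positive chamber $C\subset\gt$. Let $N\subset H$ be the subgroup preserving $C$. On $C$, the function $z_\h$ is the half-sum $\rho$ of the positive roots. Let $\Delta$ be the intersection of $C$ with the unit ball, and $\Sigma$ the unit sphere. An element of $\A(B\pt)$ is an $N$-equivariant function $a$ on $\Delta$ such that $a(\xi)$ commutes with the centralizer $H_\xi$.

In both cases $p=h+z_\h$ is convex, and it is positive on $[\h,\h]-\{0\}$. The latter is clear in case $2^{\rm o}$. In case $1^{\rm o}$, the convex hull of the orbit of $\xi\in[\h,\h]$ contains a negative multiple of $\xi$. So $p(\xi)\le0$ would imply $p(-\xi)\le0$.

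\smallskip
\emph{A filtration.} Assign to a weight $\lambda$ of $T$ the level $(|\lambda|,\langle\lambda,\rho\rangle)$, ordered lexicographically. The levels are $N$-invariant and form an increasing sequence, with finitely many weights at each level. In an irreducible module over the identity component of $H_\xi$, the highest weight has greater level than every other weight.

Let $J_l\subset A_h(\pt)$ be the ideal of functions which vanish on all weight spaces $\cH_\lambda$ of level $>l$. Compressing by isotypical projections of $H$ shows that $\bigcup J_l$ is dense. For a weight $\lambda$, define
\begin{align*}
R_\lambda&=\{\mbox{simple roots }\alpha:\langle\lambda,\alpha\rangle<0\},&
\partial_\lambda&=\textstyle\bigcup_{\alpha\in R_\lambda}\ker\alpha,\\
F_\lambda&=\{\xi\in C:\lambda(\xi)\ge h(\xi)\},&
Y_\lambda&=\Delta-\big(\partial_\lambda\cup(F_\lambda\cap\Sigma)\big).
\end{align*}
Thus $\xi\notin\partial_\lambda$ means that $\lambda$ is dominant for $H_\xi$. Restriction to the weight spaces of level $l$ embeds the $l$-th subquotient of the filtration in
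\begin{equation}\label{sub}
\Big(\bigoplus_{\lambda\ {\rm of\ level}\ l}C_0(Y_\lambda,\K(\cH_\lambda))\Big)^N .
\end{equation}

This embedding is bijective on $K$-theory, as we check fiberwise over $\Delta/N$. By the extension argument of lemma \ref{fib}, the fiber of the subquotient at $\xi$ has one summand for each irreducible $H_\xi$-module whose highest weights $\lambda$ have level $l$ and satisfy $\xi\in Y_\lambda$. The fiber of (\ref{sub}) has one summand for each irreducible $N_\xi$-module with such weights. Taking highest weight vectors is a bijection from irreducible $H_\xi$-modules to irreducible $N_\xi$-modules with $H_\xi$-dominant weights. This is the Cartan--Weyl theorem for possibly disconnected groups (\cite{KV}, chapter IV, section 2). So the first fiber is a full corner in the second.

\smallskip
\emph{Nondominant weights contribute nothing.} Suppose that $R_\lambda\ne\emptyset$. All homotopies below are equivariant for the stabilizer $N_\lambda$. Both $\Delta$ and $\Delta\cap\partial_\lambda$ contract to $0$. So it suffices to show that the inclusion of $F_\lambda\cap\Sigma\cap\partial_\lambda$ in $F_\lambda\cap\Sigma$ is a homotopy equivalence.

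For $\xi\in F_\lambda$, let $\bar\xi$ be its average over the group generated by the reflections in $R_\lambda$, and put $\xi_s=(1-s)\xi+s\bar\xi$. The difference $\xi-\bar\xi$ is a nonnegative combination of the coroots $\alpha^\vee$, $\alpha\in R_\lambda$. It follows that $\xi_s\in C$. Since $(\lambda+\rho)(\alpha^\vee)\le0$ for these roots, and $p$ is convex and invariant,
$$(\lambda+\rho)(\xi_s)\ge(\lambda+\rho)(\xi)\ge p(\xi)\ge p(\xi_s).$$
Thus $\xi_s\in F_\lambda$. If $\xi_s=0$, then $\bar\xi=0$. In that case $\xi\in[\h,\h]$ and $p(\xi)\le(\lambda+\rho)(\xi)\le0$, so $\xi=0$. Hence $\xi_s/|\xi_s|$ is a deformation of $F_\lambda\cap\Sigma$. It preserves $\partial_\lambda$ and ends in $\partial_\lambda$, as required.

\smallskip
\emph{Dominant weights.} Now $\partial_\lambda=\emptyset$, and $F_\lambda$ is a closed convex cone. Suppose that it is not a linear subspace. Then it contains an $N_\lambda$-fixed vector $\xi_0$ with $-\xi_0\notin F_\lambda$, obtained by averaging a point of its relative interior. Normalized segments contract $F_\lambda\cap\Sigma$ to $\xi_0/|\xi_0|$, so $\lambda$ contributes nothing.

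In case $2^{\rm o}$, the cone $F_\lambda$ contains $C\cap[\h,\h]$. It is therefore never a subspace, and all subquotients have zero $K$-theory.

In case $1^{\rm o}$, the cone $F_\lambda$ contains no line. The remaining weights are the dominant ones with $F_\lambda=\{0\}$, for which $Y_\lambda=\Delta$ is contractible. These are exactly the highest weights of the irreducible $H$-modules with $m_\sigma<h$. Filter $I_h(\pt)$ in the same way. Evaluation at $0$ shows that the inclusion is bijective on the $K$-theory of each subquotient, which proves $1^{\rm o}$.\cqfd

The fiberwise criterion over $Y/G$ now gives:

\begin{theo}\label{ideal}
If $h$ is an admissible perversity on $Y$, then $I_h(Y)\to A_h(Y)$ is a $KK$-equivalence.\cqfd
\end{theo}

\section{The fundamental class}

\subsection{Representations of the unitary group}

For a torus $T$, let $B$ and $\Sigma$ be the unit ball and sphere of $\gt$. Directly from the definition,
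\begin{equation}\label{torus}
A^T_h(\pt)\sim\bigoplus_{\lambda\in\widehat T}C_0(B-F_\lambda),\qquad F_\lambda=\{\xi\in\Sigma:\lambda(\xi)\ge h(\xi)\}.
\end{equation}
If $h=0$ and $\lambda\ne0$, then $F_\lambda$ is a hemisphere and the summand has zero $K$-theory. So $A^T_0(\pt)\sim C_0(\gt)$.

Now let $G=U(n)$, with maximal torus $T$, act on $\g$ by conjugation. The regular set is $\g_{\rm reg}=G\times_TC^\circ$, where $C^\circ$ is the open chamber. The other points have connected nonabelian stabilizers. By proposition \ref{point}, $2^{\rm o}$, and the fiberwise criterion, $A_0(\g-\g_{\rm reg})\sim0$. Therefore
$$A_0(\g)\sim A_0(\g_{\rm reg})\sim C_0(C^\circ\times\gt)\sim\C.$$

\begin{defi}
Let $\tau_0\in K^0(A_0(\g))$ be this equivalence. For a unitary $G$-module $W$, put
$$\tau_W=\tau_0\,\theta_W^{-1}\in K^0(A_{w_W}(W\times\g)).$$
\end{defi}

By construction, $\tau_{W\oplus W'}\theta_{W'}=\tau_W$.

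\subsection{Manifolds}\label{reduction}

For a proper $G$-manifold $X$ without boundary, put
$$\hat X=TX\times\g,\qquad w=w_{TX\otimes\C}=2z_{TX}.$$

\begin{ass}\label{ass}
The quotient $X/G$ is compact, and $X$ has an equivariant Hermitian vector bundle on whose fibers the stabilizers act faithfully.
\end{ass}

Such a bundle exists if $G$ is compact. It also exists if $X$ is connected and the action is effective. Indeed, an isometry is then determined by its differential at one point, so $TX\otimes\C$ will do.

First let $G=U(n)$. Embed $X$ in a real $G$-module $V$, with normal bundle $\nu$, and put $W=V\otimes\C$. The normal bundle of $X$ in $W\times\g$ is $TX\oplus\g\oplus(\nu\otimes\C)$. Thus a tubular neighborhood of $X$ is the total space of $\nu\otimes\C$ over $\hat X$. On it, $w_W=w+w_{\nu\otimes\C}$. We restrict $\tau_W$ to this neighborhood and define
$$\tau_X=\tau_W\,\theta_{\nu\otimes\C}\in K^0(A_w(\hat X)).$$

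In general, let $P$ be the unitary frame bundle of the bundle in \ref{ass}, with structure group $L=U(n)$. Both $G$ and $L$ act freely on $P$. We have $P/L=X$, and $M=P/G$ is a compact $L$-manifold. Form $\hat P=TP\times\g\times\gl$ for the group $G\times L$. Using connections, we identify $\hat P/L$ with the complex bundle over $\hat X$ associated with $\gl\otimes\C$. Likewise $\hat P/G$ is the complex bundle over $\hat M$ associated with $\g\otimes\C$. The perversities $w$ of $X$, $P$ and $M$ differ by exactly the corresponding Thom shifts.

Perversities on $X$, $P$ and $M$ correspond bijectively. Proposition \ref{basic}, $3^{\rm o}$, and theorem \ref{thom} give
\begin{equation}\label{morita}
A_h(X)\sim A_h(M),\qquad A_{w-h}(\hat X)\sim A_{w-h}(\hat M),
\end{equation}
compatibly with products and with inclusions of ideals. We define $\tau_X$ by transporting $\tau_M$. The auxiliary choices are fixed from now on.

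\subsection{Comparison with the orbifold index}

Let $X_f\subset X$ be the open set of points with finite stabilizers. The orbifold $\hat X_f/G$ has stable tangent bundle $TX\otimes\C$. So the index of twisted Dolbeault operators is a homomorphism $K_0(\A(\hat X_f))\to\Z$. We use the normalization in which the orbifold index commutes with open embeddings and complex Thom maps \cite{At74,Kw}.

\begin{prop}\label{orb}
On $K_0(\A(\hat X_f))$, pairing with $\tau_X$ is the orbifold index, up to an overall sign.
\end{prop}

\Pf By the construction of $\tau_X$, it suffices to treat $W_f\times\g$ for $G=U(n)$. The map $K^*_G(\g_{\rm reg})\to K^*_G(\g)$ is holomorphic induction $R(T)\to R(G)$, up to Thom isomorphisms, and so it is onto. By Bott periodicity for $\g$, every class on $W_f\times\g$ therefore comes from $W_f\times\g_{\rm reg}$.

We are reduced to comparing two functionals on $K^n_T(U)$, where $U\subset W$ is open and $\bar U$ is compact with finite $T$-stabilizers. One is the orbifold index. The other is the map to $K_n(A^T_{w_W}(W))\simeq K_n(A_0^T(\pt))=\Z$. Both are defined for all $T$-modules $W$ and commute with Thom maps.

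Let $\chi_1,\dots,\chi_n$ be the coordinate characters of $T$. Let $W_i=\C^r$, with $T$ acting by $\chi_i^k$, and put $W_0=\bigoplus W_i$ and $U_0=\prod(W_i-\{0\})$. If $k$ is divisible by the orders of the stabilizers in $\bar U$ and $r$ is large, there is an equivariant map $f:\bar U\to U_0$. Given a class on $U$, translate its Thom image in $U\times W_0$ by $f$. The result is supported in $W\times U_0$, so it is the Thom image of a class on $U_0$. It is therefore enough to compare the functionals on $U_0$.

Write $D(W_i)$ for the unit ball. The group $K^n_T(U_0)\simeq K^0_T(\prod\partial D(W_i))$ has the basis $\chi^\lambda$, $0\le\lambda_i<rk$. The quotient is a product of projective spaces, with $\chi_i^k={\cal O}(-1)$. Hence the orbifold index of $\chi^\lambda$ is $\pm1$ for $\lambda=0$ and zero otherwise.

If $0<\lambda_i<rk$, then $\chi^\lambda$ extends to a class of the ideal $I_{w_{W_0}}$ over $D(W_i)\times\prod_{j\ne i}\partial D(W_j)$. By exactness, its image in $K_n(A_{w_{W_0}}(W_0))$ is zero. So the two functionals are proportional.

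The translation argument, applied to a free orbit, shows that the constant is the same as for $r=k=1$. In that case $w_{W_0}$ is admissible and $I_{w_{W_0}}(W_0)=\A(U_0)$. By theorem \ref{ideal}, the constant is $\pm1$.\cqfd

\section{Alexander duality}

In this section $G=U(n)$, $\V=W\times\g$ and $w=w_W$. Let $C\subset\V$ be compact and invariant, and let $h$ be a perversity on $C$. Extend $h$ to $\V$ by the Tietze theorem and averaging. For a bounded invariant open set $U\supset C$ and $\eps>0$, we have the product
$$A_{h-\eps}(\bar U)\otimes A_{w-h+\eps}(U)\to A_w(U)\subset A_w(\V).$$
Compose it with $\tau_W$, and let $U$ shrink to $C$ and $\eps$ decrease to $0$. By continuity of $K$-theory we obtain
$$\delta_{C,h}:K_*(A_h(C))\to\varinjlim_{U,\eps}K^*(A_{w-h+\eps}(U)).$$
The extension of $h$ does not matter, since two extensions differ by less than $\eps$ near $C$.

\begin{theo}\label{alex}
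The map $\delta_{C,h}$ is an isomorphism for all $W$, $C$ and $h$.
\end{theo}

\Pf \emph{Step 1: reduction to orbits.} Both sides are continuous in $C$. For $C=C_1\cup C_2$, take neighborhoods $U_i\supset C_i$. The closed sets $\bar U_i$ give a Mayer--Vietoris sequence for the source, and the open sets $U_i$ give one for the target. Their boundary maps factor through the groups over $\bar U_1-\bar U_2$ and $U_1-U_2$, respectively. By lemma \ref{pair}, $\delta$ commutes with them up to sign. By lemma \ref{cut}, $\delta_{C,h}$ is bijective as soon as this holds for each orbit in $C$.

\smallskip
\emph{Step 2: only the stabilizer matters.} Let $H=G_x$, and let $G\times_HZ$ be a tubular neighborhood of $Gx$, where $Z$ is an $H$-module. Extend $h$ so that it is constant along $Z$. The inclusion of a ball centered at any point of $Z^H$ induces a homotopy equivalence of algebras. Thus the map for the orbit is
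$$\delta_{x,h}:K_*(A^H_h(\pt))\to\varinjlim_\eps K^*(A^H_{w-h+\eps}(Z)),$$
defined by the restriction of $\tau_W$ to $A_w^H(Z)$. Call $x$ \emph{good} if this map is bijective for all $h$.

The same map serves for all points of $Z^H$, so goodness is locally constant on the set of points with stabilizer $H$. Moreover, $x$ is good in $\V$ if and only if $(x,0)$ is good in $\V\times W'$. This follows from $\tau_{W\oplus W'}\theta_{W'}=\tau_W$ and theorem \ref{thom}.

Suppose that $(v,\zeta)\in W\times\g$ and $(v',\zeta')\in W'\times\g$ both have stabilizer $H$. Choose a vector $u$ with stabilizer $H$ in a third module. The broken line through
$$(v,0,0,\zeta),\quad(v,0,u,\zeta),\quad(0,v',u,\zeta'),\quad(0,v',0,\zeta')$$
consists of points with stabilizer $H$. So goodness is a property of the subgroup $H$. We must show that all closed subgroups are good.

\smallskip
\emph{Step 3: an exact sequence.} Let $V$ be a unitary $H$-module with $V^H=0$. Enlarging $W$, we may assume that $Z=Z'\oplus V$. Let $D'\subset D$ be the closed balls of radii $1/2$ and $1$ in $V$. Apply lemma \ref{pair} to the $H$-equivariant algebras
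\begin{align*}
A&=A_{h-\eps}(D),&I&=A_{h-\eps}({\rm int}\,D'),\\
B&=A_{w-h+\eps}(Z'\times{\rm int}\,D),&J&=A_{w-h+\eps}(Z'\times({\rm int}\,D-D')).
\end{align*}
The pairing of $A$ with $B$ gives $\delta_{x,h}$ in the limit. The pairing of $A/I$ with $J$ gives $\delta_{C,h}$, where $C=G\times_H\partial D$ is placed in the middle of the annulus.

For the third pairing, $B/J$ is homotopy equivalent to $A_{w-h+\eps}(Z')$, and $\theta_V$ identifies $A_{h-w_V-\eps}(\pt)$ with $I$. We move $\theta_V$ from the first factor of the product to the second. The pairing of $I$ with $B/J$ then becomes $\delta_{x,h-w_V}$. We obtain a morphism of six-term exact sequences
\begin{equation}\label{ladder}
\begin{CD}
K_*(A^H_{h-w_V}(\pt))@>e>>K_*(A^H_h(\pt))@>>>K_*(A_h(C))\\
@VV{\delta_{x,h-w_V}}V@VV{\delta_{x,h}}V@VV{\delta_{C,h}}V\\
\bullet@>e'>>\bullet@>>>\bullet
\end{CD}
\end{equation}
in which the bullets stand for the targets of the vertical maps. Up to Thom isomorphisms, both $e$ and $e'$ are induced by $\theta_V$ followed by restriction to $0\in V$. This composition is the difference of the homomorphisms $a\mapsto1\otimes a$ for $\Lambda^{\rm ev}V$ and $\Lambda^{\rm odd}V$. In particular, $e=e'=0$ if these two $H$-modules are isomorphic.

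\smallskip
\emph{Step 4: the maximal torus is good.} Take $W=0$ and $x\in C^\circ$, so that $Z\simeq\gt$ with the trivial action. Use the decomposition (\ref{torus}). The summand of weight $-\lambda$ in $A^T_{-h+\eps}(Z)$ is Morita equivalent to
$$C_0(Z\times(B-F'_{\lambda,\eps})),\qquad F'_{\lambda,\eps}=\{\xi\in\Sigma:\lambda(\xi)\le h(\xi)-\eps\}.$$
The class $\tau_0$ vanishes on the summands of $A^T_0(Z)$ of nonzero weight. On the summand of weight zero it is the fundamental class of $Z\times{\rm int}\,B$. So $\delta_{x,h}$ is diagonal in $\lambda$, and its components are the cap products
$$K^*(B,F_\lambda)\to\varinjlim_\eps K_{n-*}(B,F'_{\lambda,\eps}).$$
The sets $F'_{\lambda,\eps}$ exhaust $\Sigma-F_\lambda$. Hence these are the classical Alexander--Lefschetz duality isomorphisms for the ball.

It remains to compare sums and products, since the $K$-homology of a direct sum is a direct product. For $\eps'<\eps$, choose a smooth function $g$ on $\Sigma$ with $h-\eps<g<h-\eps'$. For all but finitely many $\lambda$, the set $\{\lambda\le g\}$ is a disc, being a $C^1$-small perturbation of a hemisphere. It lies between $F'_{\lambda,\eps}$ and $F'_{\lambda,\eps'}$, so the transition map vanishes on these factors. The limit of the products therefore equals the sum of the limits.

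\smallskip
\emph{Step 5: abelian subgroups are good.} Suppose that $H\subset T$ is good and that $V$ is a character mapping $H$ onto the circle. In (\ref{ladder}), $C$ is a single orbit, and its stabilizer is the kernel $H'$ of the character. Every perversity on $\h'$ extends to $\h$. By the five lemma, $H'$ is good.

The quotient of $T$ by a closed subgroup is a torus, so every closed subgroup of $T$ is reached by finitely many such steps. Every abelian subgroup of $U(n)$ is conjugate into $T$.

\smallskip
\emph{Step 6: nonabelian subgroups are good.} Closed subgroups satisfy the descending chain condition. So let $H$ be nonabelian, and assume that all its proper closed subgroups are good. Choose an irreducible $H$-module of dimension at least $2$, and let $V$ be its space of traceless endomorphisms. By Schur's lemma, $V^H=0$.

Each element of $H$ is diagonalizable, so it fixes a nonzero vector of $V$. The character $\det(1-g|_V)$ is therefore zero, and $\Lambda^{\rm ev}V\simeq\Lambda^{\rm odd}V$. Thus $e=e'=0$, and (\ref{ladder}) becomes a morphism of short exact sequences with $\delta_{C,h}$ in the middle.

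All stabilizers in $C$ are conjugate to proper subgroups of $H$, so $\delta_{C,h}$ is bijective by step 1. It follows that $\delta_{x,h}$ is injective and $\delta_{x,h-w_V}$ is surjective. Since $h$ is arbitrary, $H$ is good.\cqfd

\section{Poincar\'e duality}

\subsection{Arbitrary perversities}

We return to an arbitrary Lie group $G$, with $w=2z_{TX}$.

\begin{theo}\label{general}
Let $X$ satisfy assumption \ref{ass}. For every perversity $h$ on $X$, the product and the class $\tau_X$ define an isomorphism
$$K_*(A_h(X))\simeq\varinjlim_{\eps\to0}K^*(A_{w-h+\eps}(\hat X)).$$
\end{theo}

\Pf By (\ref{morita}), we may assume that $G=U(n)$. Apply theorem \ref{alex} to $X\subset W\times\g$, embedded as in subsection \ref{reduction}. Extend $h$ by pullback to the tubular neighborhood. Smaller tubular neighborhoods are cofinal and give homotopy equivalent algebras. The equivalence $\theta_{\nu\otimes\C}$ identifies the target of $\delta_{X,h}$ with the stated limit. It commutes with products and takes $\tau_W$ to $\tau_X$.\cqfd

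\subsection{Duality between ideals}

Algebras $A$ and $B$ are \emph{Poincar\'e dual} by a class in $K^q(A\otimes B)$ if the product with this class gives isomorphisms
$$KK_*(D,D'\otimes A)\simeq KK_{*+q}(D\otimes B,D')$$
for all separable $D,D'$. This relation is symmetric. For type I algebras with finitely generated $K$-theory, it suffices to check $D=D'=\C$. Indeed, $B$ then has some dual $B^\vee$ satisfying the universal coefficient theorem, and the class defines an element of $KK_q(A,B^\vee)$ which is bijective on $K$-theory.

\begin{theo}\label{main}
Let a Lie group $G$ act properly, effectively and cocompactly on a connected manifold $X$, and let $0\le t<1$. Then $\bar I_{tw}(X)$ and $I_{(1-t)w}(\hat X)$ have finitely generated $K$-theory. They are Poincar\'e dual by the composition of $\tau_X$ with the product
$$\bar I_{tw}(X)\otimes I_{(1-t)w}(\hat X)\to I_w(\hat X)\subset A_w(\hat X).$$
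\end{theo}

\Pf Take finite equivariant triangulations of $X$ and of the closed disc bundle whose interior is $\hat X$. Over an open cell $G/H\times\R^j$, the $H$-module $T_xX$ is constant up to isomorphism, and hence so is $w$. Only finitely many irreducible $H$-modules satisfy a given bound on their weights. So both ideals have finite composition series with subquotients Morita equivalent to algebras $C_0(\R^j)$. This proves finite generation.

It also shows that $I_{sw}$ changes only at a discrete set of values of $s$. Thus, for small $\eta>0$,
$$\bar I_{tw}(X)=I_{(t+\eta)w}(X),\qquad I_{(1-t)w}(\hat X)=I_{(1-t-\eta)w}(\hat X).$$

The action is effective, so $w$ is a norm on each $\g_x$. Therefore $sw$ is admissible on $X$ and on $\hat X$ for every $s>0$. Apply theorem \ref{general} to $h=(t+\eta)w$. By cocompactness we may replace $\eps$ with $\eps w$ in the limits defining the duality map. For $\eps<\eta$, theorem \ref{ideal} identifies $A_{h-\eps w}(X)$ and $A_{w-h+\eps w}(\hat X)$ with our two ideals. So both direct systems are constant, and $K_*(\bar I_{tw}(X))\to K^*(I_{(1-t)w}(\hat X))$ is bijective.\cqfd

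\begin{cor}
If in addition all stabilizers are connected, then $C(X/G)$ is Poincar\'e dual to $I_w(TX\times\g)$. In particular, $K_*(X/G)\simeq K_*(I_w(TX\times\g))$.
\end{cor}

\Pf The condition $m_\sigma\le0$ means that $\sigma$ is trivial on the identity component of the stabilizer. So $\bar I_0(X)$ retains only trivial representations. The module of invariant sections of $\cH$ makes it Morita equivalent to $C(X/G)$.\cqfd

\subsection{The transverse Dirac class}

Let $X$ satisfy assumption \ref{ass}, and put $q=\dim X-\dim G$. Suppose that $TX\oplus\g$, with a trivial line added if $q$ is odd, has an equivariant spinor bundle $S$. Let $Z_x=T_xX/T_x(Gx)$ be the slice representation. Since $T_xX\simeq Z_x\oplus\g/\g_x$, we have
$$d:=w-m_S=z_{Z_x}-z_{\g_x}-\kappa,$$
where $\kappa$ is linear in $\xi$, and $\kappa=0$ for a spin structure. Define the \emph{transverse Dirac class}
$$[X/G]=\tau_X\,\theta_{TX\oplus\g}\in K^q(A_d(X)).$$
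By proposition \ref{orb}, on $X_f/G$ it computes, up to sign, the index of the Dirac operator of the corresponding spin$^c$ orbifold.

\begin{theo}\label{spin}
Suppose that $X_f$ is dense in $X$. Let $0<t\le1$, and let $\ell$ be an ${\rm Ad}$-invariant linear form on $\g$. Then the ideals
$$I_{td+\ell}(X),\ \ \bar I_{(1-t)d-\ell}(X)\ \subset\ C^*(G,C_0(X))$$
have finitely generated $K$-theory, and are Poincar\'e dual by the composition of $[X/G]$ with the product.
\end{theo}

\Pf Put $h=td+\ell$. Theorems \ref{general} and \ref{thom} give
$$K_*(A_h(X))\simeq\varinjlim_\eps K^{*+q}(A_{d-h+\eps}(X)).$$
Up to linear terms,
$$h+z_{\g_x}=tz_{Z_x}+(1-t)z_{\g_x},\qquad d-h+z_{\g_x}=(1-t)z_{Z_x}+tz_{\g_x}.$$
Since $X_f$ is dense, $\g_x$ acts faithfully on $Z_x$, and $z_{Z_x}$ is a norm. So $h$ and $d-h+\eps$ are admissible. The triangulation argument of theorem \ref{main} gives finite generation, and also the equalities $I_{h-\eps}=I_h$ and $I_{d-h+\eps}=\bar I_{d-h}$ for small $\eps$. Now apply theorem \ref{ideal}.\cqfd

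\begin{cor}\label{self}
$1^{\rm o}$ In theorem \ref{spin}, let $S$ come from a spin structure. If $R=I_{d/2+\ell}(X)$ equals $\bar I_{d/2+\ell}(X)$, then $R$ is Poincar\'e dual to its opposite algebra.

$2^{\rm o}$ Let a torus act effectively on a closed connected spin manifold $X$, and let $G$ be a finite cover of the torus to which the action on the spin structure lifts. Then the hypothesis of $1^{\rm o}$ holds for almost all $\ell\in\g^*$. Moreover, $[X/G]$ defines a class in the $K$-homology group $K_q(X/G)$.
\end{cor}

\Pf $1^{\rm o}$ The function $d$ is even in $\xi$, and $m_{\bar\sigma}(\xi)=m_\sigma(-\xi)$. So transposition identifies the opposite of $\bar I_{d/2+\ell}(X)$ with $\bar I_{d/2-\ell}(X)$, formed with the conjugate Hilbert bundle. Take $t=1/2$ in the theorem.

$2^{\rm o}$ The generic stabilizer is finite, and $d=z_{Z_x}$. The two ideals differ only if, for some $x$ and some weight $\lambda$ of $G_x$, the form $\lambda-\ell|_{\g_x}$ lies on the boundary of the polytope with support function $d/2$. These are countably many conditions on $\ell$, each of measure zero. Finally $d>0$, so $I_d(X)$ contains the ideal of trivial representations, which is Morita equivalent to $C(X/G)$. We restrict $[X/G]$ to it.\cqfd

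Thus every torus quotient of a closed spin manifold has a model which satisfies Poincar\'e duality in the sense of Connes \cite{Co}, and which is the whole crossed product over the orbifold locus. Pairing the class in $K_q(X/G)$ with $1$ gives an integer. For semifree circle actions, an $\hat A$-genus of the quotient was introduced analytically by Lott \cite{Lo}.

\section{Examples}

\subsection{An isolated fixed point of a circle action}

Let the circle act on $\C^n$ by its basic character $\chi$, and let $S$ be the exterior algebra of the conjugate space. The quotient is the cone over $\C P^{n-1}$. At the origin, $I_d$ retains the characters $\chi^j$ with $0<j<n$. On the link these are the bundles ${\cal O}(-j)$ with zero Euler characteristic.

Suppose that an ideal contains everything away from the origin and retains $\chi^j$ at the origin. Then the class of $\chi^j$ extends from the sphere to the ball. If the Dirac class extends to this ideal, the index of ${\cal O}(-j)$ must vanish. Hence $I_d$ is the largest ideal to which the Dirac class extends. In particular, near such a fixed point $[X/G]$ is not the restriction of the class of any transversally elliptic operator.

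If $I_h$ retains $r$ consecutive characters, $0<r<n$, then $\bar I_{d-h}$ retains $n-r$. This parallels the truncation of the cohomology of $\C P^{n-1}$ by complementary perversities.

\subsection{Linear quotients}

\begin{prop}
Let $H$ be compact, and let $V$ be a real $H$-module on which $\h$ acts faithfully. Suppose that $V\oplus\h$, with a trivial line added if necessary, has an equivariant spinor module $S$. Put $d=2z_V-m_S$. Then $K^*(\bar I_0(V))$ is free abelian and concentrated in degree $\dim V-\dim H$. It has a basis indexed by the irreducible $H$-modules $\sigma$ with $m_\sigma<d$.
\end{prop}

\Pf The perversity $d$ on a point is admissible. So $K_*(A_d(\pt))$ is free on the stated modules, by proposition \ref{point}. By theorem \ref{general} for a point, this group is $\varinjlim K^*(A_{-d+\eps}(\h))$. The Thom isomorphisms for $V\otimes\C$ and $V\oplus\h$, followed by theorem \ref{ideal}, give
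$$A_{-d+\eps}(\h)\sim A_{m_S+\eps}(V\oplus V\oplus\h)\sim A_\eps(V)\sim\bar I_0(V)$$
for small $\eps$. The middle equivalence shifts the degree by $\dim V-\dim H$.\cqfd

If the stabilizers are connected, this computes the $K$-homology of $C_0(V/H)$. For a torus acting on a complex space with weights $\beta_i$, the rank is the number of interior lattice points of the zonotope $\sum[0,\beta_i]$. This agrees with the homology calculation of Hughes and Swartz \cite{HS}.

For $H=U(k)$ acting on $\C^k\otimes\C^n$, $k\le n$, the quotient is the space of positive semidefinite Hermitian $n\times n$ matrices of rank $\le k$. The basis corresponds to the strictly decreasing sequences of $k$ integers in $(0,n)$, so the rank is $\binom{n-1}{k}$. As a check, the stratification of the quotient by matrix rank gives the Euler characteristic $\sum_{j\le k}(-1)^j\binom nj=(-1)^k\binom{n-1}{k}$.

\appendix
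\section{Appendix: A comment on \cite{Ka24}}

The proofs above do not use the duality theorems for symbol algebras in \cite{Ka24}. Theorem 7.6 there asserts that $Cl_\Gamma(X)\otimes_{C_0(X)}\mathfrak S_{lf}(X)$ is ${\cal R}KK$-equivalent to $C_0(X)$. With definition 5.1 of that paper, this can fail where the dimension of the orbits jumps.

Let the circle rotate $X=\C$. The map $TX\to X\times\g$ has dense image, so $\mathfrak S_{lf}(X)=C_0(X\times\R)$. The fiber of $Cl_\Gamma(X)$ at the origin is $\C$. The tensor product therefore has fiber $C_0(\R)$ at the origin, and this is not $KK$-equivalent to $\C$.

\end{document}
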